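\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb, hyperref}
\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{prpstn}[thrm]{Proposition}
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{crllry}[thrm]{Corollary}
\newtheorem*{cnjctr}{Conjecture}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\be}{\mathbf{e}}

\begin{document}
\title[Bounded dilates of $k$-tuples]{Every $k$-tuple has a bounded dilate which occurs in the $E_r$-numbers infinitely often}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $r$ be large in terms of $k$, and let $h_1,\dots,h_k$ be any integers. We show that for some positive integer $D$, bounded in terms of $k$ alone, there are infinitely many $n$ such that each of $n+Dh_1,\dots,n+Dh_k$ is a product of exactly $r$ distinct primes. The set of all $D$ with this property contains an infinite arithmetic progression. The proof combines sieves of different dimensions with the relative Szemer\'edi theorem.
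\end{abstract}
\maketitle

\section{Introduction}
By a \textit{linear function} we mean a polynomial
\begin{equation}
L(n)=an+b,\qquad a,b\in\Z,\quad a>0.
\end{equation}
A finite set of these is \textit{admissible} if for each prime $p$ some integer $n$ makes all of them coprime to $p$. The prime $k$-tuples conjecture predicts that the members of an admissible set are simultaneously prime infinitely often. The functions $n+k!\,h_1,\dots,n+k!\,h_k$ are always admissible, and so it has the following consequence, in which no local condition appears.
\begin{cnjctr}[Bounded dilates]
For any integers $h_1,\dots,h_k$ there is a positive integer $D$, bounded in terms of $k$, such that $n+Dh_1,\dots,n+Dh_k$ are all prime for infinitely many $n$.
\end{cnjctr}
When $h_i=i$ this asks for the Green--Tao theorem \cite{GT} with a bounded common difference. The case $k=2$ follows from the work of Zhang \cite{Zhang}, but the conjecture is open for each $k\ge 3$. The method of Maynard \cite{MaynardGaps} and Tao makes $\gg\log V$ out of $V$ admissible functions prime, which is far too few to force even a progression of length 3. Tao and Ziegler \cite{TZ} found progressions of primes of size $X$ whose common difference is at most a power of $\log X$, and Shao \cite{Shao} has reduced the exponent to $k2^{k-3}+\epsilon$.

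We study the same question for \textit{$E_r$-numbers}, that is, products of exactly $r$ distinct primes. Sieves readily bound the number of prime factors from above. Thus Heath-Brown \cite{HeathBrown} showed that $k$ admissible functions infinitely often have $O(\log k)$ prime factors each. The parity problem makes it much harder to fix this number. For two functions this was done by Goldston, Graham, Pintz and Y{\i}ld{\i}r{\i}m \cite{GGPY1,GGPY2}, who showed that two members of any admissible triple are infinitely often both $E_2$-numbers.

For longer patterns one can colour $V$ admissible functions by their numbers of prime factors and apply a density theorem. In view of Heath-Brown's result, this needs Szemer\'edi's theorem for subsets of $[1,V]$ of density $\gg1/\log V$. That is known for progressions of length 3 (Bloom and Sisask \cite{BS}), and has recently been announced for all lengths (OpenAI \cite{OpenAI}). Such an argument does not allow $r$ to be prescribed, and its bounds for $r$ and $D$ grow with the size of the $h_i$. Uniformity in the $h_i$ would call for equally strong bounds in the multidimensional Szemer\'edi theorem, which to our knowledge are not available in general. We shall need only qualitative density theorems.

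\section{Main Results}
\begin{thrm}\label{thrm:Dilate}
For each $k$ there are constants $r_0(k)$ and $D_0(k)$ with the following property. For all integers $h_1,\dots,h_k$ and every $r\ge r_0(k)$ there is a positive integer $D\le D_0(k)$ such that
\[n+Dh_1,\ \dots,\ n+Dh_k\]
are all $E_r$-numbers for infinitely many $n$.
\end{thrm}
With larger constants we can obtain all the dilates in a family defined by congruence conditions.
\begin{thrm}\label{thrm:Class}
For each $k$ there are constants $r_1(k)$ and $D_1(k)$ with the following property. For all integers $h_1,\dots,h_k$ and every $r\ge r_1(k)$ there are positive integers $D\le D_1(k)$ and $Q$ such that, for every positive integer $m$ coprime to $Q$, the numbers
\[n+mDh_1,\ \dots,\ n+mDh_k\]
are all $E_r$-numbers for infinitely many $n$.
\end{thrm}
Taking $h_i=i$ and $m\equiv1\pmod Q$ gives the following.
\begin{crllry}
Let $r\ge r_1(k)$. There is an infinite arithmetic progression, each of whose members is the common difference of infinitely many $k$-term progressions of $E_r$-numbers.
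\end{crllry}
These results settle the analogue of the conjecture for $E_r$-numbers when $r$ is large in terms of $k$. They say nothing about small $r$, and they do not identify $D$, so they do not show that one may take $D=1$ for a given admissible tuple. We obtain no bound for $Q$.

The idea is as follows. Suppose that $V$ linear functions of size $X$ are sifted simultaneously. Only primes below a very small power of $X$ can be removed, and the number of prime factors of each function is then spread over a range which grows with $V$. The functions with exactly $r$ prime factors therefore form a sparse set. However, the hypothesis of the relative Szemer\'edi theorem involves only $K=k2^k$ functions at a time, and any $K$ functions can be sifted up to a power of $X$ which does not depend on $V$. We use a $K$-dimensional sieve inside the $V$-dimensional one to build a pseudorandom majorant. A $(V-1)$-dimensional sieve then shows that the $E_r$-numbers have density $\gg1/K$ relative to this majorant. This leads to the following proposition.

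\begin{prpstn}\label{prpstn:Main}
Let $k\ge3$. There are constants $c=c(k)>0$ and $N_0=N_0(k)$ such that the following holds. Let $N\ge N_0$ and $V$ be integers with $N\le V\le\exp(N^c)$, and put $r_*=\lfloor2\log V\rfloor+1$. Let $h_1,\dots,h_k$ be distinct integers with $h_k=0$, and put
\begin{equation}\label{eq:G}
G=\Bigl\{\sum_{i<k}y_ih_i:\ y_i\in\Z,\ 0\le y_i<N\Bigr\}.
\end{equation}
Let $\cL$ be an admissible set of at most $V$ linear functions.

Then there are non-empty finite sets $\A\subset\Z$, with $\min\A$ arbitrarily large, which have the following property. For every injection $g\mapsto L_g$ from $G$ to $\cL$, there are at least $c\,\#\A$ values $n\in\A$ for which one can find integers $g,d$ with $0<|d|<N$ such that
\[g+dh_i\in G\quad\text{and}\quad L_{g+dh_i}(n)\text{ is an $E_{r_*}$-number}\qquad(1\le i\le k).\]
\end{prpstn}

To pass from $r_*$ to larger values of $r$ we adjoin fixed prime factors, as in \cite{GGPY2}.
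\begin{lmm}\label{lmm:Adjoin}
Let $W=\prod_{p\le V}p$, and let $w_1,\dots,w_M$ be distinct multiples of $W$, where $M\le V$. Let $\mathcal{P}_0$ be a finite set of primes exceeding $V$, let an integer $c_p$ be given for each $p\in\mathcal{P}_0$, and let $T\ge\#\mathcal{P}_0$ be an integer. Then there are integers $A>0$ and $B$, and squarefree $b_1,\dots,b_M\ge1$ with exactly $T$ prime factors each, such that
\[L_i(n)=\frac{An+B+w_i}{b_i}\qquad(1\le i\le M)\]
are distinct linear functions forming an admissible set. Moreover $(L_i(n),b_i)=1$ for all $n$, and $p\mid b_i$ whenever $p\in\mathcal{P}_0$ and $w_i\equiv c_p\pmod p$.
\end{lmm}
\begin{proof}
We enlarge $\mathcal{P}_0$ to a set $\mathcal{P}$ by adding primes $p$ which exceed $V$ and all the $|w_i-w_j|$, taking each new $c_p$ to be one of the $w_i$. Let $b_i$ be the product of those $p\in\mathcal{P}$ with $w_i\equiv c_p\pmod p$. Each new prime divides just one $b_i$, of our choice, so we can arrange that every $b_i$ has $T$ prime factors.

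Put $A=W\prod_{p\in\mathcal{P}}p^2$. We choose $B\equiv1\pmod W$ so that for each $p\in\mathcal{P}$ we have $B\equiv-c_p\pmod p$ and $p^2\nmid B+w_i$ for all $i$. This is possible because $p>M$. Then $L_i$ has integer coefficients and all its values are coprime to $A$. A prime $p\nmid A$ exceeds $M$, and each $L_i$ has one root modulo $p$, so the set is admissible. The $L_i$ are distinct since their zeros are.
\end{proof}

In proving either theorem we may replace $\{h_1,\dots,h_k\}$ by $\{0,\pm1,\pm h_1,\dots,\pm h_k\}$, which has at most $2k+3$ elements. So we may assume that
\begin{equation}\label{eq:Symmetric}
k\ge3,\qquad h_k=0,\qquad\text{the $h_i$ are distinct and form a set symmetric about $0$}.
\end{equation}
In this case we may take $d>0$ in Proposition \ref{prpstn:Main}.

We can now deduce Theorem \ref{thrm:Dilate}. Fix $N$ large in terms of $k$, put $V=N^k\ge\#G$, and let $r\ge r_*$. We apply Lemma \ref{lmm:Adjoin} to the numbers $Wg$ ($g\in G$), with $\mathcal{P}_0=\emptyset$ and $T=r-r_*$. This gives an admissible set of functions $L_g$ such that $An+B+Wg$ is an $E_r$-number whenever $L_g(n)$ is an $E_{r_*}$-number. By Proposition \ref{prpstn:Main} there are arbitrarily large $n$ for which the numbers
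\[(An+B+Wg)+Wdh_i\qquad(1\le i\le k)\]
are all $E_r$-numbers, for some $g\in G$ and $1\le d<N$. One pair $(g,d)$ must occur infinitely often. Theorem \ref{thrm:Dilate} follows, with $r_0(k)=r_*$ and $D_0(k)=WN$.

The deduction of Theorem \ref{thrm:Class} needs a further construction, which we give in Section \ref{sec:Class}.

\section{Proof of Proposition \ref{prpstn:Main}}
We use the transference principle of Green and Tao \cite{GT}, in the multidimensional form due to Conlon, Fox and Zhao \cite{CFZ}. We write $\E$ and $\Prob$ for the average and the proportion over a finite set, which is $\A$ unless another is indicated.

Let $\Gamma=(\Z/N\Z)^{k-1}$ have standard basis $\be_1,\dots,\be_{k-1}$, and put $\be_k=0$. Let $\mathcal{I}$ be the set of the $k2^{k-1}$ pairs $(j,\omega)$ with $1\le j\le k$ and $\omega=(\omega_i)_{i\ne j}\in\{0,1\}^{k-1}$. For $x=(x_i^{(0)},x_i^{(1)})_{i\le k}\in(\Z/N\Z)^{2k}$, $\mathcal{J}\subseteq\mathcal{I}$ and $\nu:\Gamma\to[0,\infty)$ we put
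\begin{equation}
\psi_{j,\omega}(x)=\sum_{i\ne j}x_i^{(\omega_i)}(\be_i-\be_j),\qquad
T_{\mathcal{J}}(\nu)=\E_x\prod_{(j,\omega)\in\mathcal{J}}\nu(\psi_{j,\omega}(x)).
\end{equation}
\begin{lmm}[Conlon--Fox--Zhao]\label{lmm:CFZ}
For $k\ge3$ and $\rho>0$ there are $c_1>0$, $\epsilon\in(0,1)$ and $N_1$ such that the following holds for $N\ge N_1$. Suppose that $0\le F\le\nu$ on $\Gamma$, that $\E_{y\in\Gamma}F(y)\ge\rho$, and that $|T_{\mathcal{J}}(\nu)-1|\le\epsilon$ for all $\mathcal{J}\subseteq\mathcal{I}$. Then
\begin{equation}\label{eq:Count}
\E_{a\in\Gamma}\,\E_{d\in\Z/N\Z}\prod_{i=1}^kF(a+d\be_i)\ge c_1.
\end{equation}
\end{lmm}
This is \cite[Theorem 3.1]{CFZ} with $Z=\Z/N\Z$, $Z'=\Gamma$ and $\phi_i(d)=d\be_i$. It is stated there under the hypothesis $T_{\mathcal{J}}(\nu)=1+o(1)$ as $N\to\infty$. Our form follows on considering a sequence of counterexamples with $\epsilon\to0$ and $N\to\infty$.

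All the arithmetic that we need is contained in the next proposition. It is essential that the bound in \eqref{eq:Dense} depends on neither $\eta$ nor $V$.
\begin{prpstn}\label{prpstn:Sieve}
Let $K\ge1$ be an integer, let $0<\eta<1$, and let $V$ be an integer which is large in terms of $K$ and $\eta$. Let $\cL$ be an admissible set of at most $V$ linear functions. Then there are non-empty finite sets $\A\subset\Z$, with $\min\A$ arbitrarily large, and functions $f_L,\nu_L$ on $\A$ for $L\in\cL$, such that
\begin{align}
&0\le f_L\le\nu_L\le(\log V)^2,\label{eq:Bounded}\\
&\Bigl|\E\prod_{L\in\mathcal{S}}\nu_L-1\Bigr|\le\eta\qquad\text{for all $\mathcal{S}\subseteq\cL$ with $\#\mathcal{S}\le K$},\label{eq:Independent}\\
&\E f_L\ge\frac{1}{60K}.\label{eq:Dense}
\end{align}
Moreover, if $f_L(n)>0$ then $L(n)$ is an $E_{r_*}$-number, where $r_*=\lfloor2\log V\rfloor+1$.
\end{prpstn}

Assuming this, we prove Proposition \ref{prpstn:Main}. We take
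\[K=k2^k,\qquad\rho=\frac{2^{-k}}{60K},\qquad c=\frac{\rho^2}{4},\qquad\eta=\frac{\epsilon^2\rho^2}{24\cdot2^K},\]
where $\epsilon$ is given by Lemma \ref{lmm:CFZ}. These depend only on $k$. Since $V\ge N\ge N_0$, Proposition \ref{prpstn:Sieve} applies if $N_0$ is large, and provides the set $\A$. Since $c\le1/(4K)$ we have
\begin{equation}\label{eq:Small}
(\log V)^{2K}\le N^{1/2}.
\end{equation}

Fix an injection $g\mapsto L_g$, and write $f_g,\nu_g$ for $f_{L_g},\nu_{L_g}$. Let $[y]\in\{0,\dots,N-1\}$ denote the representative of $y\in\Z/N\Z$. We define $\pi:\Gamma\to G$ and $\mathcal{B}\subset\Gamma$ by
\[\pi(y)=\sum_{i<k}[y_i]h_i,\qquad\mathcal{B}=\{y:[y_i]<N/2\text{ for all }i<k\}.\]
Each $n\in\A$ gives two functions on $\Gamma$, namely
\[\nu^{(n)}(y)=\nu_{\pi(y)}(n),\qquad F^{(n)}(y)=\mathbf{1}_{\mathcal{B}}(y)f_{\pi(y)}(n).\]
We show that these satisfy the hypotheses of Lemma \ref{lmm:CFZ} for a proportion at least $c$ of $n\in\A$.

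The map $\pi$ need not be injective, so we first check that coincidences are rare. As $h_k=0$, we have
\begin{equation}\label{eq:Carry}
\pi(\psi_{j,\omega}(x))=\sum_{i\ne j}(h_i-h_j)\bigl[x_i^{(\omega_i)}\bigr]+tNh_j
\end{equation}
for some integer $0\le t<k$. The coefficients $h_i-h_j$ are non-zero, and different pairs $(j,\omega)$ involve different sets of variables. So if two of the numbers \eqref{eq:Carry} are equal, then the integers $[x_i^{(0)}],[x_i^{(1)}]$ satisfy one of $k^2$ non-trivial linear equations. This happens for a proportion at most $k^2/N$ of all $x$, whatever the $h_i$ may be. The same bound applies to a coincidence between $\pi(\psi_{j,\omega}(x))$ and $\pi(\psi_{j',\omega'}(x'))$ when $x$ and $x'$ vary independently.

For $m\in\{1,2\}$ we expand $T_{\mathcal{J}}(\nu^{(n)})^m$ as an average of products of at most $2\,\#\mathcal{I}=K$ factors $\nu_g(n)$. The indices $g$ are distinct in all but a proportion $K^2k^2/N$ of these products. We use \eqref{eq:Independent} when they are distinct, and \eqref{eq:Bounded} and \eqref{eq:Small} when they are not. For large $N$ this gives
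\begin{equation}\label{eq:Moments}
\bigl|\E\,T_{\mathcal{J}}(\nu^{(n)})^m-1\bigr|\le\eta+K^2k^2N^{-1/2}\le2\eta.
\end{equation}
Hence $\E(T_{\mathcal{J}}(\nu^{(n)})-1)^2\le6\eta$, and Chebyshev's inequality shows that
\begin{equation}\label{eq:Bad}
\Prob\bigl(|T_{\mathcal{J}}(\nu^{(n)})-1|>\epsilon\text{ for some }\mathcal{J}\bigr)\le2^K\frac{6\eta}{\epsilon^2}=\frac{\rho^2}{4}.
\end{equation}

Next put $\overline{F}(n)=\E_{y\in\Gamma}F^{(n)}(y)$. The set $\mathcal{B}$ has density at least $2^{1-k}$, so $\E\overline{F}\ge2\rho$ by \eqref{eq:Dense}. If $\mathcal{J}$ consists of a single pair $(k,\omega)$, then $T_{\mathcal{J}}(\nu^{(n)})$ is the mean of $\nu^{(n)}$, which is at least $\overline{F}(n)$. Thus $\E\overline{F}^2\le2$ by \eqref{eq:Moments}. The Cauchy--Schwarz inequality now gives
\[\rho\le\E\bigl(\overline{F}\,\mathbf{1}_{\overline{F}\ge\rho}\bigr)\le\bigl(2\,\Prob(\overline{F}\ge\rho)\bigr)^{1/2},\]
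so that $\Prob(\overline{F}\ge\rho)\ge\rho^2/2$. Comparing this with \eqref{eq:Bad}, we see that \eqref{eq:Count} holds with $F=F^{(n)}$ for a proportion at least $\rho^2/4=c$ of $n\in\A$.

Consider such an $n$. The terms with $d=0$ contribute at most $(\log V)^{2k}/N\le N^{-1/2}<c_1$ to \eqref{eq:Count}. So there are $a\in\Gamma$ and $d\ne0$ with $F^{(n)}(a+d\be_i)>0$ for $1\le i\le k$. All these points lie in $\mathcal{B}$, and $a$ is one of them. Hence the integers $[a_i+d]-[a_i]$ ($i<k$) lie in $(-N/2,N/2)$. They are all congruent to $d$ modulo $N$, so they have a common non-zero value, which we again call $d$. With $g=\pi(a)$ we then have $\pi(a+d\be_i)=g+dh_i$, and so $g+dh_i\in G$ and $f_{g+dh_i}(n)>0$ for every $i$. This proves Proposition \ref{prpstn:Main}.

\section{Proof of Proposition \ref{prpstn:Sieve}}
Let $P(z)$ denote the product of the primes below $z$. We use the fundamental lemma in the following form.
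\begin{lmm}\label{lmm:FL}
Let $\kappa\ge1$, $z\ge2$ and $s\ge9\kappa+1$, and let $w$ be large in terms of $\kappa$. Let $\beta$ be multiplicative, with $\beta(p)=0$ for $p\le w$ and $0\le\beta(p)\le\kappa/(p-1)$ for $p>w$. Suppose that finitely many integers are given non-negative weights, and that a set $\Omega_p$ of residue classes is given for each prime $p<z$. For $d\mid P(z)$, write the total weight of the integers which lie in $\Omega_p$ for all $p\mid d$ as $\beta(d)T+\Delta_d$, where $T>0$. Then the total weight of the integers which lie in no $\Omega_p$ is
\[T\prod_{p<z}(1-\beta(p))\bigl(1+O(e^{9\kappa-s})\bigr)+O\Bigl(\sum_{d\mid P(z),\ d\le z^s}|\Delta_d|\Bigr),\]
with absolute implied constants.
\end{lmm}
This follows from \cite[Lemma 6.8]{FI}. Indeed, when $w$ is large Mertens' theorem gives the required bound $\prod_{z_1\le p<z_2}(1-\beta(p))^{-1}\le2(\log z_2/\log z_1)^\kappa$ for all $2\le z_1<z_2$.

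Put $M=\#\cL\le V$. Admissibility forces each function to have coprime coefficients, so no two are proportional. We normalise them in the manner of Heath-Brown \cite{HeathBrown}. Let $w$ be large in terms of $\cL$, $K$ and $V$, let $A$ be the product of the primes up to $w$, and choose $B$ so that every $L(B)$ is coprime to $A$. It suffices to treat the functions $L(An+B)$. We may therefore assume that:
\begin{enumerate}
\item the prime factors of each leading coefficient are exactly the primes $p\le w$;
\item no prime $p\le w$ divides any value $L(n)$;
\item modulo each prime $p>w$ every $L\in\cL$ has one root, and these $M$ roots are distinct.
\end{enumerate}

Let $u\ge100K$ be an integer, to be chosen in terms of $K$ and $\eta$. We take $V$ large in terms of $K$ and $u$, and let $X\to\infty$ with everything else fixed. The notation $o(1)$ refers to this limit, and implied constants are absolute unless they carry subscripts. We set
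\begin{equation}
v=V^2,\qquad\delta=\frac{1}{20K},\qquad R=X^{1/v},\qquad Z=X^{1/u},\qquad Y=X^{\delta},
\end{equation}
so that $R<Z<Y$, and we define
\begin{align}
\A&=\{X<n\le2X:(L(n),P(R))=1\text{ for all }L\in\cL\},\\
\mathcal{V}&=\prod_{w<p<R}\Bigl(1-\frac Mp\Bigr)\gg_V(\log X)^{-V}.
\end{align}

We first record how $\A$ is distributed in residue classes. Suppose that $q\le X^{1/2}$ and $(q,P(R))=1$. We apply Lemma \ref{lmm:FL} to the integers $n\equiv b\pmod q$ in $(X,2X]$, with $\kappa=V$, $z=R$, $s=v/10$, and $\beta(p)=M/p$ for $p>w$. We have $9\kappa-s\le-V$ once $V\ge100$. Also $|\Delta_d|\le M^{\omega(d)}$, so the remainders total $O_V(X^{1/5})$. Hence for large $X$
\[\#\{n\in\A:n\equiv b\ (\mathrm{mod}\ q)\}=\frac{X\mathcal{V}}{q}\bigl(1+O(e^{-V})\bigr).\]
In particular $\A$ is non-empty, and for all such $q$ and all $b$ we have
\begin{equation}\label{eq:Distribution}
\#\A=X\mathcal{V}\bigl(1+O(e^{-V})\bigr),\qquad\Prob\bigl(n\equiv b\ (\mathrm{mod}\ q)\bigr)=\frac{1+O(e^{-V})}{q}.
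\end{equation}

We next describe the prime factors between $R$ and $Z$ that we allow. Put $j=\lfloor\log v\rfloor=r_*-1$. Let $\mathcal{E}$ be the set of products of $j$ distinct primes from $[R,Z^{1/j})$, so that every element of $\mathcal{E}$ is less than $Z$. By Mertens' theorem
\[\sigma:=\sum_{m\in\mathcal{E}}\frac1m=\frac{\Lambda^j}{j!}+o(1),\qquad\text{where }\Lambda=\log\frac{v}{uj}.\]
Here $j-\Lambda=\log(uj)+O(1)$, which is at most $j^{1/2}$ in absolute value when $V$ is large. Thus $(\Lambda/j)^j\gg e^{\Lambda-j}$, and Stirling's formula gives
\begin{equation}\label{eq:Sigma}
\sigma\gg\frac{e^\Lambda}{j^{1/2}}=\frac{v}{uj^{3/2}}.
\end{equation}

For the primes above $Z$ we use Selberg's weights. Let $\mathcal{D}$ be the set of squarefree $d<Y$ coprime to $P(Z)$, and put $J=\sum_{d\in\mathcal{D}}1/\phi(d)$. There are real numbers $\lambda_d$, supported on $\mathcal{D}$, such that
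\begin{equation}\label{eq:Selberg}
\lambda_1=1,\qquad|\lambda_d|\le1,\qquad\sum_{d,d'}\frac{\lambda_d\lambda_{d'}}{[d,d']}=\frac1J
\end{equation}
(see \cite[Section 7.1]{FI}). We have
\[\prod_{p<Z}\Bigl(1-\frac1p\Bigr)\sum_{d<Y}\frac{\mu^2(d)}{\phi(d)}\le J\le\prod_{Z\le p<Y}\Bigl(1-\frac1p\Bigr)^{-1},\]
and the sum on the left is at least $\log Y$. So for large $X$
\begin{equation}\label{eq:J}
(e^{-\gamma}+o(1))\delta u\le J\le u,\qquad\sum_{d,d'\in\mathcal{D}}\frac{1}{[d,d']}\le\prod_{Z\le p<Y}\Bigl(1+\frac3p\Bigr)\le u^3.
\end{equation}

We can now define our functions. For $n\in\A$ we put
\begin{align}
\theta_L(n)&=\mathbf{1}_{(L(n),P(Z))\in\mathcal{E}}\Bigl(\sum_{d\mid L(n)}\lambda_d\Bigr)^2,\\
\chi_L(n)&=\begin{cases}1,\quad&\text{if $L(n)=mp$ with $m\in\mathcal{E}$ and $p$ prime,}\\0,&\text{otherwise,}\end{cases}
\end{align}
and
\begin{equation}
\alpha=\frac{\sigma u}{Jv},\qquad\nu_L=\frac{\theta_L}{\alpha},\qquad f_L=\frac{\chi_L}{\alpha}.
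\end{equation}
If $\chi_L(n)=1$ then $p>X/Z>Y$. It follows that $m$ and $p$ are unique, that $L(n)$ is an $E_{r_*}$-number, and that $\theta_L(n)=1$. In particular $0\le f_L\le\nu_L$. For large $X$ any value $L(n)$ with $n\in\A$ has at most $u$ prime factors $p\ge Z$, and so $\theta_L\le4^u$. By \eqref{eq:Sigma} and \eqref{eq:J} we obtain
\[\nu_L\le\frac{4^uv}{\sigma}\ll4^uu(\log V)^{3/2}.\]
This gives \eqref{eq:Bounded} when $V$ is large in terms of $u$.

We turn to \eqref{eq:Independent}. Let $\mathcal{S}=\{L_1,\dots,L_t\}$ with $1\le t\le K$. Expanding the definition of $\theta_L$ gives
\begin{equation}\label{eq:Expand}
\E\prod_{i=1}^t\theta_{L_i}=\sum_{\substack{m_i\in\mathcal{E},\ d_i,d_i'\in\mathcal{D}\\(1\le i\le t)}}\Xi\prod_{i=1}^t\lambda_{d_i}\lambda_{d_i'},
\end{equation}
where, writing $q_i=m_i[d_i,d_i']$,
\[\Xi=\Prob\bigl(q_i\mid L_i(n)\text{ and }(L_i(n),P(Z))=m_i\text{ for }1\le i\le t\bigr).\]
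By property (3), $\Xi=0$ unless the $q_i$ are pairwise coprime. Suppose that they are, and put $q=q_1\cdots q_t\le Y^{3K}=X^{3/20}$. The conditions $q_i\mid L_i(n)$ place $n$ in one class modulo $q$. They also ensure that a prime factor of $m_i$ divides no $L_{i'}(n)$ with $i'\ne i$. What remains is that $n$ must avoid $t$ classes modulo each prime $p\in[R,Z)$ with $p\nmid q$.

This is a sieve problem of dimension at most $K$. We apply Lemma \ref{lmm:FL} to the elements of $\A$ in the given class modulo $q$, each with weight $1/\#\A$. We take $\kappa=K$, $z=Z$, $s=u/10$ and $T=1/q$, with $\beta(p)=t/p$ for the primes just described and $\beta(p)=0$, $\Omega_p=\emptyset$ for all others. The moduli $qd$ which occur are at most $X^{1/4}$, so \eqref{eq:Distribution} gives
\[\sum_d|\Delta_d|\ll\frac{e^{-V}}{q}\prod_{R\le p<Z}\Bigl(1+\frac Kp\Bigr)\le\frac{e^{-V}v^K}{q}.\]
Since $q$ has at most $v$ prime factors, each at least $R$, we also have $\prod_{p<Z}(1-\beta(p))=(1+o(1))(u/v)^t$ uniformly in $q$. Put $\xi=e^{9K-u/10}$, and take $V$ so large that $e^{-V}v^{2K}\le\xi$. For large $X$ we then have
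\begin{equation}\label{eq:Xi}
\Xi=\frac{1+O(\xi)}{q_1\cdots q_t}\Bigl(\frac uv\Bigr)^t.
\end{equation}

For a prime $p$, the sum of $1/q_i$ over the triples $(m_i,d_i,d_i')$ with $p\mid q_i$ is $O_{u,V}(1/p)$, and it is empty if $p<R$. So the sum of $1/(q_1\cdots q_t)$ over the terms of \eqref{eq:Expand} in which the $q_i$ are not pairwise coprime is $o(1)$. We substitute \eqref{eq:Xi} into \eqref{eq:Expand}, restore these terms, and use \eqref{eq:Selberg} and \eqref{eq:J}. This gives
\[\E\prod_{i=1}^t\theta_{L_i}=\Bigl(\frac uv\Bigr)^t\Bigl(\frac{\sigma^t}{J^t}+O(\xi\sigma^tu^{3t})+o(1)\Bigr)=\alpha^t\bigl(1+O(\xi u^{4K})+o(1)\bigr).\]
As $\xi u^{4K}\to0$ when $u\to\infty$, we may fix $u$ in terms of $K$ and $\eta$ so that the $O$-term is at most $\eta/2$ in absolute value. This proves \eqref{eq:Independent}.

It remains to prove \eqref{eq:Dense}. As in Maynard \cite[Section 4]{Maynard}, we prescribe the factorisation of one function, control that function by the Bombieri--Vinogradov theorem, and sift the others in one dimension less.

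Let $L(n)=an+b$ and fix $m\in\mathcal{E}$. The integers $n\in(X,2X]$ for which $L(n)/m$ is a prime $p$ correspond to the primes
\[p\in I_m=\bigl(L(X)/m,\,L(2X)/m\bigr],\qquad mp\equiv b\pmod a.\]
This is a reduced class modulo $a$, by properties (1) and (2). For a prime $\ell$ with $w<\ell<R$, the relation $mp\equiv an+b$ is a bijection between the classes of $n$ and of $p$ modulo $\ell$. By property (3), it takes the roots of the other functions to $M-1$ distinct non-zero classes. We have $n\in\A$ precisely when $p$ avoids these classes for every such $\ell$.

We apply Lemma \ref{lmm:FL} to these primes $p$, with $\kappa=V$, $z=R$, $s=v/10$ and
\[\beta(\ell)=\frac{M-1}{\ell-1}\quad(\ell>w),\qquad T=\frac{1}{\phi(a)}\int_{I_m}\frac{dx}{\log x}\ge(1+o(1))\frac{aX}{\phi(a)m\log X}.\]
The moduli $ad$ are at most $X^{1/5}$, whereas the endpoints of $I_m$ exceed $X^{1/2}$. So the Bombieri--Vinogradov theorem, in its usual form with the weight $M^{\omega(d)}$, shows that
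\[\sum_d|\Delta_d|\ll_{\cL,V}\frac{X}{m(\log X)^{V+1}}=o\Bigl(\frac{X\mathcal{V}}{m}\Bigr)\]
uniformly in $m$. By property (1) and Mertens' theorem,
\[\frac{a}{\phi(a)}\prod_{w<\ell<R}\Bigl(1-\frac{M-1}{\ell-1}\Bigr)=\mathcal{V}\prod_{\ell<R}\Bigl(1-\frac1\ell\Bigr)^{-1}=(e^\gamma+o(1))\frac{\mathcal{V}\log X}{v}.\]
We sum over $m\in\mathcal{E}$ and divide by $\#\A$, using \eqref{eq:Distribution}. This gives
\[\E\chi_L\ge\bigl(1+O(e^{-V})+o(1)\bigr)\frac{e^\gamma\sigma}{v}\ge\frac{e^\gamma\sigma}{2v}.\]
The factor $\sigma/v$ cancels when we divide by $\alpha$, and by \eqref{eq:J} we are left with
\[\E f_L\ge\frac{e^\gamma J}{2u}\ge\frac\delta3=\frac{1}{60K}.\]
All of this holds for every large $X$, and so the proof of Proposition \ref{prpstn:Sieve} is complete.

\section{Proof of Theorem \ref{thrm:Class}}\label{sec:Class}
Proposition \ref{prpstn:Main} gives no control over which $d$ occurs. We gain some by applying it to many overlapping copies of $G$, each dilated by its own factor. Part of each factor is a prime dividing all the numbers in that copy, and we divide this prime out at the end. Cancelling a common factor in this way goes back to Heath-Brown's work \cite{HBDivisor} on $d(n)=d(n+1)$. The counting argument is in the spirit of Tao's entropy method \cite{Tao}. The overlaps come from the parabola construction of small Kakeya sets, which was used over the integers by Green and Ruzsa \cite{GR}.

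We assume \eqref{eq:Symmetric}, fix $N$ large in terms of $k$, and define $G$ by \eqref{eq:G}. We put
\[t=\lceil3(k+1)\log N\rceil,\qquad V=(3N^2)^{kt},\qquad W=\prod_{p\le V}p.\]
Then $N\le V\le\exp(N^c)$. We shall prove the theorem with $r_1(k)=r_*+V$ and $D_1(k)=WN$.

We first construct the copies of $G$. Let
\[S_j=\Bigl\{\sum_{i<k}y_ih_i:\ y_i\in\Z,\ |y_i|\le jN\Bigr\}.\]
For $1\le j\le N$ we have $N\le\#S_j\le(3N^2)^k$. As $N$ is large, there is therefore some $1\le j<N$ with $\#S_{j+1}\le\frac{11}{10}\#S_j$, and we put $S=S_j$. For $g\in G$ the involution $s\mapsto-g-s$ maps $S$ into $S_{j+1}$, so it keeps at least $\frac9{10}\#S$ elements inside $S$. It preserves $s^2+gs$ and has at most one fixed point. Hence
\[\#\{s^2+gs:s\in S\}\le\tfrac{11}{20}\#S+\tfrac12\le\tfrac23\#S.\]
Let $E=(\#S)^t\le V$. For $\bs=(s_1,\dots,s_t)\in S^t$ and $g\in G$ we define
\[x(\bs,g)=(g,\ s_1^2+gs_1,\ \dots,\ s_t^2+gs_t)\in\Z^{t+1},\]
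and we let $U$ be the set of all these points. Since $(2/3)^t\le N^{-k-1}$, we have
\begin{equation}\label{eq:U}
\#U\le\#G\,(2/3)^tE\le E/N^2.
\end{equation}

Next we assign a value of $d$ to each copy. For $F\subseteq U$ and $\bs\in S^t$, let $\mathcal{C}(F,\bs)$ be the set of $d\in\{1,\dots,N-1\}$ for which there is a $g$ with
\[g+dh_i\in G\quad\text{and}\quad x(\bs,g+dh_i)\in F\qquad(1\le i\le k).\]
We call $F$ \textit{rich} if $\mathcal{C}(F,\bs)$ is non-empty for at least $cE$ values of $\bs$. Choose numbers $d_\bs\in\{1,\dots,N-1\}$ uniformly and independently at random. For a given rich $F$, the probability that $d_\bs\notin\mathcal{C}(F,\bs)$ for all $\bs$ is at most $e^{-cE/N}$. By \eqref{eq:U} there are at most $2^{E/N^2}<e^{cE/N}$ sets $F$. We may therefore fix the $d_\bs$ so that
\begin{equation}\label{eq:Rich}
\text{for every rich $F$ there is an $\bs$ with $d_\bs\in\mathcal{C}(F,\bs)$.}
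\end{equation}

Now let $r\ge r_*+V$. We call a positive integer $D$ \textit{bad} if there are only finitely many $n$ for which all the $n+Dh_i$ are $E_r$-numbers. Suppose that the theorem fails. Then for every $1\le d<N$ and every $Q$ there is an $m$ coprime to $Q$ such that $mWd$ is bad. So we can choose, one after another, pairwise coprime positive integers $m_\bs$ (possibly equal to 1) such that
\begin{equation}\label{eq:BadChoice}
m_\bs Wd_\bs\text{ is bad for every }\bs\in S^t,
\end{equation}
and such that every prime factor of $m_\bs$ exceeds both $V$ and $2\max S$.

Consider the linear forms $\Phi_\bs(y)=y_0+s_1y_1+\dots+s_ty_t$ on $\Z^{t+1}$. We claim that there is a $y\in\Z^{t+1}$ such that the numbers $x\cdot y$ ($x\in U$) are distinct, and
\begin{equation}\label{eq:Primes}
\Phi_\bs(y)=m_\bs p_\bs\qquad(\bs\in S^t)
\end{equation}
with distinct primes $p_\bs>V$.

To prove this we use the theorem of Green, Tao and Ziegler on linear equations in primes (\cite[Main Theorem]{GTLinear}, together with \cite{GTMobius,GTZ}), which implies the following. Suppose that $E$ integer affine-linear forms on $\Z^{t+1}$ have pairwise non-proportional linear parts, and that no prime divides their product at every point. Suppose also that the linear parts are all positive on a compact box $\mathcal{K}$ with non-empty interior. Then for large $T$ the forms are simultaneously prime at $\gg T^{t+1}(\log T)^{-E}$ integer points of $T\mathcal{K}$, where the implied constant depends on the forms and on $\mathcal{K}$.

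Put $m_*=\prod_\bs m_\bs$. If $\ell$ is a prime dividing $m_\bs$, then the vectors $\bs'-\bs$ with $\bs'\ne\bs$ are non-zero modulo $\ell$, and there are fewer than $\ell$ of them. So we can choose $y_1,\dots,y_t$ modulo $\ell$ so that $\Phi_{\bs'}(y)\not\equiv\Phi_\bs(y)\pmod\ell$ for all $\bs'\ne\bs$. We combine these choices by the Chinese Remainder Theorem, and then choose $y_0$ modulo each $m_\bs$. This produces $y^*\in\Z^{t+1}$ with
\[m_\bs\mid\Phi_\bs(y^*),\qquad(m_\bs,\Phi_{\bs'}(y^*))=1\quad\text{for }\bs'\ne\bs.\]
The forms $\Psi_\bs(z)=\Phi_\bs(y^*+m_*z)/m_\bs$ have integer coefficients. Their linear parts are pairwise non-proportional, and are positive on a small box $\mathcal{K}$ around $(1,0,\dots,0)$. If a prime $\ell$ does not divide $m_*$, we make every $\Psi_\bs(z)$ coprime to $\ell$ by taking $y^*+m_*z\equiv(1,0,\dots,0)\pmod\ell$. If $\ell\mid m_\bs$, then $\ell$ never divides $\Psi_{\bs'}(z)$ for $\bs'\ne\bs$, and it does not divide the coefficient $m_*/m_\bs$ of $z_0$ in $\Psi_\bs$. Thus the theorem applies. The points $z\in T\mathcal{K}$ at which two of the $\Psi_\bs(z)$ agree, or two of the $x\cdot(y^*+m_*z)$ agree, lie on finitely many fixed hyperplanes, and so number $O(T^t)$. For large $T$ we also have $\Psi_\bs>V$ throughout $T\mathcal{K}$. This proves the claim.

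Put $w_x=W(x\cdot y)$ for $x\in U$. These are distinct multiples of $W$, and by \eqref{eq:Primes}
\begin{equation}\label{eq:Line}
w_{x(\bs,g)}=w_{x(\bs,0)}+gWm_\bs p_\bs\qquad(\bs\in S^t,\ g\in G).
\end{equation}
We apply Lemma \ref{lmm:Adjoin} to the $w_x$, with $\mathcal{P}_0=\{p_\bs:\bs\in S^t\}$, $c_{p_\bs}=w_{x(\bs,0)}$ and $T=r-r_*+1\ge E$. We obtain an admissible set of at most $V$ functions
\[L_x(n)=\frac{An+B+w_x}{b_x}\qquad(x\in U),\]
and by \eqref{eq:Line} we have $p_\bs\mid b_{x(\bs,g)}$ for all $\bs$ and $g$.

Let $\A$ be one of the sets which Proposition \ref{prpstn:Main} gives for these functions. For $n\in\A$, let $F_n$ be the set of $x\in U$ for which $L_x(n)$ is an $E_{r_*}$-number. For each $\bs$ the map $g\mapsto L_{x(\bs,g)}$ is injective, so $\mathcal{C}(F_n,\bs)$ is non-empty for at least $c\,\#\A$ values of $n$. Summing over $\bs$, we find an $n\in\A$ for which $F_n$ is rich. By \eqref{eq:Rich} there are $\bs$ and $g$ such that the points $x_i=x(\bs,g+d_\bs h_i)$ all lie in $F_n$. By \eqref{eq:Line},
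\[\frac{b_{x_i}}{p_\bs}L_{x_i}(n)=n'+m_\bs Wd_\bs h_i\quad(1\le i\le k),\qquad\text{where }n'=\frac{An+B+w_{x(\bs,g)}}{p_\bs}\in\Z.\]
Each number on the left is a product of $(r-r_*)+r_*=r$ distinct primes. We may take $\min\A$ as large as we please, and there are only finitely many $\bs$. So one value of $\bs$ occurs with infinitely many $n'$, which contradicts \eqref{eq:BadChoice}. This proves Theorem \ref{thrm:Class}.

\end{document}
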